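\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cE{{\mathcal E}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cD{{\mathcal D}}
\def\cV{{\mathcal V}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\eps{\varepsilon}

\title{Eigenvalue asymptotics for all M\"uller minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma_*$ be any minimizer of the M\"uller functional for an atom or a molecule. We show that its $k$-th eigenvalue equals $A_*k^{-8/3}(1+O(k^{-\theta}))$ for every $\theta<1/15$, with no condition on the electron number $N$ or the total nuclear charge $Z$. Frank, Meng, Nam and Siedentop obtained the $k^{-8/3}$ law under a spectral condition, which they verified for heavy atoms with $N\le Z-C_0Z^{1/3}$. We also correct their coefficient: $A_*$ is given by the diagonal of $\gamma_*^{1/2}$, not by the density. The main step is to prove that the chemical potential is strictly less than $-1/8$ whenever $N\le Z$. This implies exponential decay for neutral systems and the existence of minimizers for some $N>Z$.
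\end{abstract}

\section{Introduction and main result}

The M\"uller functional \cite{Mu,BB} arises from the Hartree--Fock functional when the exchange energy is evaluated at the square root of the one-particle density matrix. For $q$ spin states, a density matrix is a trace class operator $0\le\gamma\le1$ on $L^2(\R^3:\C^q)$, and its density is $\rho_\gamma(x)=\tr_{\C^q}\gamma(x,x)$. Given nuclei of charges $Z_j>0$ at points $\mathbf R_j\in\R^3$, put
\[
V(x):=\sum_{j=1}^K\frac{Z_j}{|x-\mathbf R_j|},\qquad Z:=\sum_{j=1}^KZ_j .
\]
For $\gamma$ of finite kinetic energy the functional reads
\[
\cE^{\rm M}(\gamma):=\tr\big((-\tfrac12\Delta-V)\gamma\big)+D(\rho_\gamma,\rho_\gamma)-X(\gamma^{1/2}),
\]
where
\[
D(f,g):=\frac12\iint\frac{\overline{f(x)}g(y)}{|x-y|}\,dx\,dy,\qquad
X(B):=\frac12\iint\frac{|B(x,y)|^2}{|x-y|}\,dx\,dy .
\]
For real $N>0$ we consider the problem
\begin{equation}\label{eq:min}
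E^{\rm M}(N):=\inf\{\cE^{\rm M}(\gamma)\,|\,0\le\gamma\le1,\ \tr\gamma=N\}.
\end{equation}

The basic theory is due to Frank, Lieb, Seiringer and Siedentop \cite{FLSS}. They proved that $\cE^{\rm M}$ and $E^{\rm M}$ are convex, that \eqref{eq:min} has a minimizer for $N\le Z$, and that all minimizers for a given $N$ have the same density and infinite rank. For atoms, minimizers can exist only if $N\le Z+C$ \cite{FNV}.

This paper concerns the rate at which the eigenvalues of a minimizer tend to zero. In many-body Schr\"odinger theory the rate $k^{-8/3}$ was established by Sobolev \cite{So}; see also Fournais and Sobolev \cite{FS}. Frank, Meng, Nam and Siedentop \cite{FMNS} found the same rate in M\"uller theory. They assume that $N\le Z$ and that the mean-field operator $-\frac12\Delta-V+\rho_{\gamma_*}*|\cdot|^{-1}$ has at least $N$ eigenvalues below $-1/2$. They verify this for atoms with $Z$ large and $N\le Z-C_0Z^{1/3}$, which leaves out neutral atoms, light atoms and negative ions. We remove all these assumptions and add a remainder estimate.

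Write a minimizer as $\gamma_*=\sum_k\lambda_k|\psi_k\rangle\langle\psi_k|$ with orthonormal $\psi_k$ and $\lambda_1\ge\lambda_2\ge\dots>0$. Let $\Phi$ denote both $\gamma_*^{1/2}$ and its kernel, and let
\begin{equation}\label{eq:sigma}
\sigma(x):=\Phi(x,x)=\sum_k\lambda_k^{1/2}\psi_k(x)\psi_k(x)^*\in\C^{q\times q}.
\end{equation}

\begin{theorem}[Eigenvalue asymptotics]\label{th:main}
Let the nuclei, $q$ and $N>0$ be arbitrary, and let $\gamma_*$ be a minimizer for \eqref{eq:min}. Then, for every $\theta<1/15$,
\begin{equation}\label{eq:main}
k\lambda_k^{3/8}=C_*+O(k^{-\theta})\quad\text{as }k\to\infty,\qquad
C_*:=\frac{\sqrt2}{3\pi^{5/4}}\int_{\R^3}\tr_{\C^q}\big[\sigma(x)^{3/4}\big]dx,
\end{equation}
and $0<C_*<\infty$.
\end{theorem}

We do not claim that the exponent $1/15$ is optimal.

The constant $C_*$ differs from the one in \cite[Theorem 1.1]{FMNS}, where the integrand is $\rho_{\gamma_*}^{3/4}$. In fact
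\[
\tr_{\C^q}[\sigma^{3/4}]\ge(\tr_{\C^q}\sigma)^{3/4}\ge\rho_{\gamma_*}^{3/4},
\]
and the last inequality is strict on a set of positive measure because $\sum\lambda_k^{1/2}>\sum\lambda_k$. So the constant stated there is always too small. The discrepancy comes from Step~3 of \cite[Section 6.2]{FMNS}, where $\tr_{\C^q}\Phi(x,x)$ is identified with $\rho_{\gamma_*}(x)$. For $q=1$, the expression obtained there before this identification agrees with ours.

As in \cite{So,FMNS}, the asymptotics follow from the singularity of $\Phi$ on the diagonal and from its decay at infinity. We now state our results on these two points.

\subsection*{Regularity of M\"uller minimizers}

Let $\phi:=V-\rho_{\gamma_*}*|\cdot|^{-1}$ and
\[
H:=-\tfrac12\Delta_x-\tfrac12\Delta_y-\phi(x)-\phi(y)-|x-y|^{-1}.
\]
We use the Euler--Lagrange equation of \cite{FLSS} in the following form. There are a number $\mu\le-1/8$, the chemical potential, and a finite rank operator $F\ge0$ such that
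\begin{equation}\label{eq:EL}
(H-2\mu)\Phi(x,y)=-2F(x,y),\qquad F\Phi=\Phi F=F .
\end{equation}
(In the notation of \cite{FLSS,FMNS}, $F=-\sum_{\lambda_j=1}e_j|\psi_j\rangle\langle\psi_j|$ with $e_j\le0$.) From this equation one can read off the leading part of the operator $\Phi$, without Jastrow factors or Besov spaces.

\begin{theorem}[Leading singularity]\label{th:reg}
Let $\gamma_*$ be a minimizer for \eqref{eq:min} and $T:=1-\Delta$. Then $\sigma\in H^1(\R^3:\C^{q\times q})$ and
\[
\Phi=4\pi\,T^{-1}\sigma T^{-1}+\cR ,
\]
where $T^{3/4}\cR T^{3/4}$ is a Hilbert--Schmidt operator.
\end{theorem}

This is proved in Section \ref{sec:reg}.

\subsection*{Decay of M\"uller minimizers}

The hypotheses of \cite{FMNS} serve to guarantee $\mu<-1/2$, and under this condition exponential decay is proved there. The natural threshold is $\mu=-1/8$, since far from the nuclei the variables $x,y$ can form a hydrogenic pair of energy $-1/4$.

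\begin{theorem}[Decay estimate]\label{th:decay}
Let $\gamma_*$ be a minimizer for \eqref{eq:min} and $\kappa>0$.
\begin{itemize}
\item[(a)] If $\mu<-\frac18$ and $\frac12\kappa^2<\min\{-\mu,-2\mu-\frac14\}$, then $\int e^{2\kappa|x|}\rho_{\gamma_*}(x)\,dx<\infty$.
\item[(b)] If $N>Z$ and $\kappa^2<8(N-Z)$, then $\int e^{2\kappa\sqrt{|x|}}\rho_{\gamma_*}(x)\,dx<\infty$.
\end{itemize}
\end{theorem}

The proof, in Section \ref{sec:decay}, is an Agmon estimate \cite{Ag}. From \cite{FMNS} we take the idea of weighting only one variable, so that $F$ contributes with a good sign. The gain comes from treating the regions $|y|\ll|x|$ and $|y|\gtrsim|x|$ separately. Part (b) allows $\mu=-1/8$. It uses the repulsive Coulomb tail, as in work on Schr\"odinger ground states at threshold \cite{HHS,HJL}.

The only case not covered is $\mu=-1/8$ with $N\le Z$. It does not occur.

\begin{theorem}[Strict bound for the chemical potential]\label{th:mu}
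If $0<N\le Z$, then $\mu<-1/8$. Moreover, there is an $\eps>0$, depending on $q$ and the nuclei, such that \eqref{eq:min} has a minimizer for all $N\le Z+\eps$.
\end{theorem}

The difficult case is $N=Z$, where $\phi$ has no attractive Coulomb tail and, for a molecule, need not have a sign. The analogous result in Thomas--Fermi--von Weizs\"acker theory is due to Benguria, Brezis and Lieb; see \cite{BBL} and \cite[Section VII]{Li}. There, spherical averaging shows that a positive zero-energy solution decays too slowly to be square integrable. This argument does not apply to $\Phi$, which is positive as an operator but is not known to be positive as a function, and whose equation has a nonlocal source of the wrong sign. We therefore study the operator positive parts $(G-a\Phi)_+$, where $G$ describes a hydrogenic pair spread over a large region. We show that their scaling limits are all determined by a single positive function, to which spherical averaging can be applied. This is done in Section \ref{sec:mu}.

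The positivity properties needed for this are collected in Section \ref{sec:pos}. They include the fact that $\rho_{\gamma_*}>0$ almost everywhere, which was left open in \cite[Section I.D]{FLSS}. Section \ref{sec:main} completes the proof of Theorem \ref{th:main}.

For operators, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ are the Hilbert--Schmidt norm and inner product. We identify Hilbert--Schmidt operators with their kernels and write $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants may depend on $\gamma_*$.

\section{Proof of Theorem \ref{th:reg}: Regularity estimates}\label{sec:reg}

Finite kinetic energy means that $\Phi\in H^1(\R^6)$. Hardy's inequality and \eqref{eq:EL} then give $\Phi\in H^2(\R^6)$, as observed in \cite{FMNS}. Hence the eigenfunction expansion of $\Phi$ converges in $L^2(\R^3_x;H^2(\R^3_y))$. Since $H^2(\R^3)$ embeds into the bounded continuous functions, \eqref{eq:sigma} holds in $L^2(\R^3)$, and the Gagliardo--Nirenberg inequality gives
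\begin{equation}\label{eq:GN}
|\sigma(x)|^2\le C\rho_{\gamma_*}(x)^{1/4}\,\|\Phi(x,\cdot)\|_{H^2}^{3/2}.
\end{equation}

The kernel of $4\pi T^{-1}$ is $e^{-|x-y|}/|x-y|$. Thus \eqref{eq:EL} shows that $\cR=\Phi-4\pi T^{-1}\sigma T^{-1}$ satisfies
\begin{equation}\label{eq:R}
\tfrac12(T_x+T_y)\cR=S+S^*,
\end{equation}
where $S^*$ is the adjoint of the operator with kernel
\[
S(x,y):=\frac{\Phi(x,y)-\sigma(x)e^{-|x-y|}}{2|x-y|}+\big(\phi(x)+\mu+\tfrac12\big)\Phi(x,y)-F(x,y).
\]

We claim that $T_y^{1/2}S\in L^2(\R^6)$. For the second term this is Hardy's inequality in $x$, applied to $\Phi$ and $\nabla_y\Phi$. For the third it follows from $F=F\Phi$. For the first, let $f\in H^2(\R^3)$ with $f(0)=0$. By Minkowski's inequality and scaling,
\[
\big\||y|^{-2}f\big\|_2\le\int_0^1\big\||y|^{-1}(\nabla f)(ty)\big\|_2\,dt=2\big\||y|^{-1}\nabla f\big\|_2 .
\]
With Hardy's inequality this gives $\||y|^{-1}f\|_{H^1}\le C\|f\|_{H^2}$. Since $e^{-|\cdot|}\in H^2(\R^3)$, we may apply this to $f=\Phi(x,x+\cdot)-\sigma(x)e^{-|\cdot|}$. Squaring and integrating over $x$ proves the claim.

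As Fourier multipliers, $T_x^{3/4}T_y^{1/4}\le T_x+T_y$, and likewise with $x$ and $y$ exchanged. So \eqref{eq:R} implies that $\cR':=T_x^{3/4}T_y^{3/4}\cR\in L^2(\R^6)$.

Finally, $\hat\sigma(\eta)=(2\pi)^{-3/2}\int\hat\Phi(\xi,\eta-\xi)\,d\xi$. We insert the decomposition of $\Phi$ and use
\[
\int\langle\xi\rangle^{-2}\langle\eta-\xi\rangle^{-2}d\xi\le C\langle\eta\rangle^{-1},\qquad
\int\langle\xi\rangle^{-3}\langle\eta-\xi\rangle^{-3}d\xi\le C\langle\eta\rangle^{-2}.
\]
By the Cauchy--Schwarz inequality,
\[
\langle\eta\rangle|\hat\sigma(\eta)|\le C|\hat\sigma(\eta)|+C\Big(\int|\widehat{\cR'}(\xi,\eta-\xi)|^2d\xi\Big)^{1/2}.
\]
The right side belongs to $L^2(\R^3)$, so $\sigma\in H^1$. \qed

\section{Positivity estimates}\label{sec:pos}

\subsection{Reduction to real scalar kernels}

We first note that, whenever a minimizer exists,
\begin{equation}\label{eq:derivative}
\mu=\frac{dE^{\rm M}}{dN}(N).
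\end{equation}
Indeed, let $\Pi$ be the projection onto $\ker(\gamma_*-1)$. For small $|t|$, the operator $\gamma_t=\Pi+(1+t)(\gamma_*-\Pi)$ is a density matrix of trace $N+t\tr(\gamma_*-\Pi)$, and $\tr(\gamma_*-\Pi)>0$. Its square root is $\Pi+\sqrt{1+t}\,(\Phi-\Pi)$, so by \eqref{eq:EL}
\[
\frac d{dt}\cE^{\rm M}(\gamma_t)\Big|_{t=0}=\tfrac12\langle\Phi-\Pi,H\Phi\rangle=\mu\tr(\gamma_*-\Pi).
\]
Thus the convex function $E^{\rm M}$ is touched from above at $N$ by a smooth function of slope $\mu$, which proves \eqref{eq:derivative}.

Consequently $\mu$, like $\rho_{\gamma_*}$, is the same for all minimizers, and it suffices to prove Theorems \ref{th:decay} and \ref{th:mu} for one of them. By convexity we may average over spin rotations and complex conjugation, as in \cite{FLSS}. \emph{Until the end of Section \ref{sec:mu} we therefore take $\gamma_*=\Phi^2\otimes1_{\C^q}$, where $\Phi\ge0$ is a real operator on $L^2(\R^3)$.} Then \eqref{eq:EL} holds with real scalar kernels $\Phi$ and $F$.

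\subsection{$\Phi$ as a ground state}

Let $\mathcal H$ be the real Hilbert space of real symmetric kernels in $L^2(\R^6)$, and let $\mathcal H^1:=\mathcal H\cap H^1(\R^6)$. Inequalities between elements of $\mathcal H$, and the decomposition $B=B_+-B_-$, are always meant in the operator sense. The map $B\mapsto B_+$ is the metric projection onto the cone of positive operators, so
\begin{equation}\label{eq:lip}
\|B_+-B'_+\|_2\le\|B-B'\|_2 .
\end{equation}
We put $\varrho_B(x):=\int B(x,y)^2dy$, so that $\rho_{\gamma_*}=q\varrho_\Phi$. Define
\[
A:=-\tfrac12\Delta-\phi+F-\mu\quad\text{in }L^2(\R^3),\qquad
\cQ(B):=2\tr(BAB)-2X(B)\quad\text{for }B\in\mathcal H^1 .
\]
The form $\cQ$ is closed and bounded below. In terms of the associated bilinear form, \eqref{eq:EL} gives
\begin{equation}\label{eq:null}
\cQ(B,\Phi)=0\qquad\text{for all }B\in\mathcal H^1 .
\end{equation}

The next lemma is a Perron--Frobenius argument in the cone of positive operators, in the spirit of \cite{Gr,Li89}. Operator truncations such as those used here and in Section \ref{sec:mu} are familiar from the theory of noncommutative Dirichlet forms \cite{Ci}.

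\begin{lemma}\label{lem:pos}
\begin{itemize}
\item[(a)] $\rho_{\gamma_*}>0$ almost everywhere, and $\ker\Phi=\{0\}$.
\item[(b)] If $B\in\mathcal H^1$, then $B_\pm\in\mathcal H^1$ and $\cQ(B_+,B_-)\le0$.
\item[(c)] $\cQ\ge0$ and $A\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \cite[Proposition 7]{FLSS}, $\ker\Phi=L^2(\mathcal N)$ with $\mathcal N=\{\rho_{\gamma_*}=0\}$. By \eqref{eq:EL}, the operator $A\Phi+\Phi A$ has kernel $\Phi(x,y)/|x-y|$. It is positive, since the Coulomb kernel is positive definite. Choose $c>0$ with $A_c:=A+c\ge1$. Then
\[
\Phi=\int_0^\infty e^{-tA_c}(A_c\Phi+\Phi A_c)e^{-tA_c}dt\ge2c\int_0^\infty e^{-tA_c}\Phi e^{-tA_c}dt .
\]
Hence $\ker\Phi$ is invariant under $e^{-tA_c}$. Its projection $1_{\mathcal N}$ therefore commutes with $A$ and preserves the form domain $H^1(\R^3)$. So $1_{\mathcal N}\in H^1_{\rm loc}$, which forces $1_{\mathcal N}$ to be constant. As $N>0$, the constant is zero.

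(b) Since $B_\pm=\pm B\,1(\pm B>0)$, the operators $\nabla B_\pm$ are Hilbert--Schmidt, and $\tr(B_+AB_-)=0$. Expanding $B_\pm=\sum_ib_i^\pm|f_i^\pm\rangle\langle f_i^\pm|$ in real eigenfunctions, we get
\[
\cQ(B_+,B_-)=-2\sum_{i,j}b_i^+b_j^-D(f_i^+f_j^-,f_i^+f_j^-)\le0 .
\]

(c) Let $\mathbb H$ be the operator in $\mathcal H$ associated with $\cQ$. Choose $\alpha>0$ with $\mathbb H+\alpha\ge1$ and put $\mathbb T=\alpha(\mathbb H+\alpha)^{-1}$. If $S\ge0$ and $B=\mathbb TS$, then by (b)
\[
0\le\alpha\langle B_-,S\rangle=\cQ(B_-,B_+)-\cQ(B_-)-\alpha\|B_-\|_2^2\le-\|B_-\|_2^2 .
\]
So $\mathbb T$ preserves positivity, and $\mathbb T\Phi=\Phi$ by \eqref{eq:null}. If $-\Phi\le S\le\Phi$, it follows that $-\Phi\le\mathbb T^nS\le\Phi$, and hence
\[
\|\Phi\|_2^2-\|\mathbb T^nS\|_2^2=\langle\Phi-\mathbb T^nS,\Phi+\mathbb T^nS\rangle\ge0\qquad\text{for all }n.
\]
Thus $S$ is orthogonal to the negative spectral subspace of $\mathbb H$. By (a), the span of such $S$ contains all finite matrices in an eigenbasis of $\Phi$, and so it is dense. This proves $\cQ\ge0$. Taking $B=|f\rangle\langle f|$ gives $A\ge0$.
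\end{proof}

\section{Proof of Theorem \ref{th:decay}: Decay at infinity}\label{sec:decay}

Put $\tau(r):=\tr(1_{\{|\cdot|\ge r\}}F)$, which decreases to $0$. Let $g$ be a real, bounded Lipschitz function that vanishes on a large fixed ball around the origin, and let $B(x,y)=g(x)\Phi(x,y)$. We test \eqref{eq:EL} with $g(x)^2\Phi(x,y)$ and obtain
\begin{equation}\label{eq:agmon}
\langle B,(H-2\mu)B\rangle+2\tr(g^2F)=\frac12\int|\nabla g|^2\varrho_\Phi .
\end{equation}
Note that $\tr(g^2F)=\|BF^{1/2}\|_2^2$, because $\Phi F\Phi=F$.

Let $\chi_1,\chi_2\ge0$ be smooth functions of $|y|/|x|$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $|y|\le|x|/4$ and $\chi_1=0$ for $|y|\ge|x|/2$. Put $B_i(x,y)=\chi_i(x,y)B(x,y)$. By the IMS formula,
\[
\langle B,(H-2\mu)B\rangle\ge\sum_{i=1,2}\langle B_i,(H-2\mu)B_i\rangle-C\int|x|^{-2}g^2\varrho_\Phi .
\]
On the support of $B_1$ we have $\phi(x)+|x-y|^{-1}\le C/|x|$. Using $A\ge0$ in the variable $y$, we find
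\[
\langle B_1,(H-2\mu)B_1\rangle\ge\iint\big(-\mu-C|x|^{-1}\big)B_1(x,y)^2\,dx\,dy-\|B_1F^{1/2}\|_2^2 .
\]
Since $B-B_1$ is supported in $\{|y|\ge|x|/4\}$,
\[
\|B_1F^{1/2}\|_2^2\le\tfrac32\|BF^{1/2}\|_2^2+3\|(B-B_1)F^{1/2}\|_2^2\le\tfrac32\tr(g^2F)+3\int\tau(|x|/4)g^2\varrho_\Phi .
\]
For $B_2$ we use $-\frac12\Delta_x-\frac12\Delta_y-|x-y|^{-1}\ge-\frac14$. Inserting these bounds into \eqref{eq:agmon} gives
\begin{equation}\label{eq:master}
\frac12\tr(g^2F)+\int\big(W(x)-3\tau(|x|/4)\big)g^2\varrho_\Phi\le\frac12\int|\nabla g|^2\varrho_\Phi ,
\end{equation}
where
\[
W(x):=\min\Big\{-\mu-\frac C{|x|},\ -2\mu-\frac14-\phi(x)-\sup_{|y|\ge|x|/4}\phi_+(y)\Big\}-\frac C{|x|^2}.
\]

In case (a), $\phi\le V$ implies $\liminf_{|x|\to\infty}W(x)\ge\min\{-\mu,-2\mu-\frac14\}$. Here we put $f(x)=\kappa|x|$.

In case (b), Fatou's lemma gives $\limsup|x|\phi(x)\le Z-N<0$. As $\mu\le-1/8$, it follows that $\liminf|x|W(x)\ge N-Z$. To control $\tau$, we apply \eqref{eq:master} with $g$ rising linearly from $0$ at $|x|=r$ to $1$ at $|x|=2r$. For large $r$ this yields
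\[
\tau(2r)\le\big(6\tau(r/4)+r^{-2}\big)\int_{|x|\ge r}\varrho_\Phi .
\]
The integral tends to zero, so $b(r):=r^2\tau(r)$ satisfies $b(2r)\le\frac12b(r/4)+1$ for large $r$. Hence $\tau(r)=O(r^{-2})$. Here we put $f(x)=\kappa\sqrt{|x|}$.

In both cases there are $c,R>0$ with
\[
W(x)-3\tau(|x|/4)-\tfrac12|\nabla f(x)|^2\ge c|x|^{-1}\qquad\text{for }|x|\ge R .
\]
Take $R$ large and $g=\zeta e^{\min\{f,n\}}$ in \eqref{eq:master}, where $\zeta$ is a smooth cut-off with $\zeta=0$ for $|x|\le R$ and $\zeta=1$ for $|x|\ge2R$. Then $\int_{|x|\ge2R}|x|^{-1}e^{2\min\{f,n\}}\varrho_\Phi$ is bounded uniformly in $n$, and we let $n\to\infty$. The factor $|x|^{-1}$ can be dropped because the range of $\kappa$ is open. \qed

\section{Proof of Theorem \ref{th:mu}: Chemical potential}\label{sec:mu}

We assume that $N\le Z$ and $\mu=-1/8$, and derive a contradiction.

\subsection{Hydrogenic pairs}

We use the variables $z=(x+y)/2$ and $r=x-y$. The operator $-\Delta_r-|r|^{-1}$ has the normalized ground state $\omega(r)=(8\pi)^{-1/2}e^{-|r|/2}$, with energy $-1/4$ and spectral gap $3/16$. For $B\in\mathcal H^1$,
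\begin{equation}\label{eq:Qsplit}
\cQ(B)=\cQ_0(B)-2\int\phi\,\varrho_B+2\tr(FB^2),
\end{equation}
where $\cQ_0\ge0$ is the form of $-\frac14\Delta_z-\Delta_r-|r|^{-1}+\frac14$. By the ground state representation and the symmetry of $B$,
\begin{equation}\label{eq:gsr}
\cQ_0(B)=\int e_B,\qquad e_B(x):=\int\Big|\nabla_x\frac{B(x,y)}{\omega(x-y)}\Big|^2\omega(x-y)^2dy .
\end{equation}
For $L\ge1$ let $(J_Lu)(x,y):=u(z/L)\omega(r)$, so that $\|J_Lu\|_2^2=L^3\|u\|_2^2$. Every $B\in\mathcal H^1$ has a unique decomposition $B=J_Lu+B^\perp$ in which $B^\perp$ is orthogonal to $\omega$ for almost every fixed $z$. For $k\in H^1(\R^3)$ we have
\begin{equation}\label{eq:gap}
\cQ_0(B)\ge\frac L4\|\nabla u\|_2^2+\frac3{16}\|B^\perp\|_2^2,\qquad
\cQ_0(B,J_Lk)=\frac L4\int\nabla u\cdot\nabla k .
\end{equation}

For real $v\in C_c^\infty(\R^3)$ we define
\[
G_L[v](x,y):=v(x/L)\,\omega(x-y)\,v(y/L).
\]
This is a positive operator, since $\hat\omega>0$. The function $v(x/L)v(y/L)-v(z/L)^2$ is $O(|r|/L)$, its gradient is $O(|r|/L^2)$, and it vanishes unless $|z|\le CL$. So $G=G_L[v]$ satisfies, with constants depending on $v$,
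\begin{equation}\label{eq:G}
\begin{gathered}
\|G\|+\|\varrho_G\|_\infty\le C,\qquad \|G-J_Lv^2\|_2^2\le CL,\\
\cQ_0(G-J_Lv^2)\le CL^{-1},\qquad\cQ_0(G)\le CL .
\end{gathered}
\end{equation}

\subsection{Bounds on the screened potential}

\begin{lemma}\label{lem:phi}
For large $|x|$ we have $\phi(x)\le C|x|^{-2}$. The functions $\phi_L:=L^2\phi(L\,\cdot)$ are bounded in $L^1_{\rm loc}(\R^3\setminus\{0\})$ as $L\to\infty$. Every sequence $L_n\to\infty$ has a subsequence along which $\phi_{L_n}$ converges in $L^2_{\rm loc}(\R^3\setminus\{0\})$, and the limit $\phi_\infty$ has nonnegative spherical means.
\end{lemma}

\begin{proof}
Fix a radial $v\ne0$ supported in the unit ball. Let $|x_0|=2L$ be large, and let $G$ be the translate of $G_L[v]$ by $x_0$. Then $\varrho_G$ is radial about $x_0$ and is supported in a ball on which $\phi$ is subharmonic. By Lemma \ref{lem:pos}(c), \eqref{eq:Qsplit} and \eqref{eq:G},
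\[
2\phi(x_0)\|G\|_2^2\le2\int\phi\,\varrho_G\le\cQ_0(G)+2\|G\|^2\tr F\le CL .
\]
Since $\|G\|_2^2\ge cL^3$, the first claim follows.

By Newton's theorem, the mean of $\phi$ over a large sphere $\{|x|=R\}$ is at least $(Z-N)/R\ge0$. Hence the mean of $|\phi|$ is at most twice that of $\phi_+$, which gives the $L^1_{\rm loc}$ bound. On any compact subset of $\R^3\setminus\{0\}$, the measures $\Delta\phi_L$ are positive for large $L$, and therefore have bounded mass. So $\phi_L$ is bounded in $W^{1,p}_{\rm loc}(\R^3\setminus\{0\})$ for every $p<3/2$, and Rellich's theorem completes the proof.
\end{proof}

The next lemma shows that an operator of bounded norm gains little energy near the nuclei.

\begin{lemma}\label{lem:core}
For every $\eps\in(0,1)$ there is a $C_\eps$ such that, for all $B\in\mathcal H^1$ and $R\ge1$,
\[
\int_{|x|<R}\phi_+\varrho_B\le\eps\,\cQ_0(B)+(C_\eps+CR)\|B\|^2,
\]
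with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
Since $|\nabla\omega|=\omega/2$, we have $\int|\nabla_xB|^2dy\le2e_B+\frac12\varrho_B$. Let $\cC$ be a cube, $w\in L^2(\cC)$ and $\delta>0$. The negative part $\Gamma$ of the Neumann operator $-\delta\Delta-w$ on $\cC$ has finite rank. Applying $-\delta\Delta-w\ge-\Gamma$ to $B(\cdot,y)$ and integrating over $y$, we get
\[
\int_\cC w\varrho_B\le\delta\int_\cC\big(2e_B+\tfrac12\varrho_B\big)+\|B\|^2\tr\Gamma .
\]
For a unit cube and $w=\delta=1$ this gives
\begin{equation}\label{eq:cube}
\int_\cC\varrho_B\le4\int_\cC e_B+C\|B\|^2 .
\end{equation}
Let $\cC_0=[-n,n]^3$, with $n\in\mathbb N$ so large that $\phi\le C|x|^{-2}\le\eps/4$ outside $\cC_0$. The choice $w=\phi_++1$, $\delta=\eps/2$ gives
\[
\int_{\cC_0}\phi_+\varrho_B\le\eps\int_{\cC_0}e_B+C_\eps\|B\|^2 .
\]
On the lattice unit cubes outside $\cC_0$ that meet $\{|x|<R\}$ we use \eqref{eq:cube}. The sum of $\sup_\cC\phi_+$ over these cubes is at most $CR$, so the lemma follows from \eqref{eq:gsr}.
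\end{proof}

\subsection{Truncations and their scaling limits}

Let $\cD$ be the set of real functions in $C_c^\infty(\R^3\setminus\{0\})$. For $v\in\cD$, $G=G_L[v]$ and $a\ge0$, consider
\[
Y:=(G-a\Phi)_+ .
\]
Since $G-a\Phi\le G$, $G-a\Phi\le Y$ and $Y(G-a\Phi)=Y^2$, we have
\begin{equation}\label{eq:Y}
\|Y\|\le\|G\|,\qquad G-Y\le a\Phi,\qquad Y(G-Y)=aY\Phi .
\end{equation}
Taking the trace of the last identity gives
\begin{equation}\label{eq:Y2}
\|Y\|_2^2+a\langle Y,\Phi\rangle=\langle Y,G\rangle,\qquad\text{and so}\qquad\|Y\|_2\le\|G\|_2 .
\end{equation}

\begin{lemma}\label{lem:energy}
We have $\cQ(Y)\le\cQ(Y,G)$. For large $L$ we have $\cQ_0(Y)\le CL$, with $C$ depending on $v$ but not on $a$.
\end{lemma}

\begin{proof}
Write $G-Y=a\Phi-(G-a\Phi)_-$. Then \eqref{eq:null} and Lemma \ref{lem:pos}(b) give $\cQ(Y,G-Y)\ge0$. Since $\cQ\ge0$, the Cauchy--Schwarz inequality implies $\cQ(Y)\le\cQ(G)$. By \eqref{eq:G} and Lemma \ref{lem:phi}, $\cQ(G)\le CL$. We now use Lemma \ref{lem:core} with $R=L$ and $\eps=1/4$, and the bound $\phi\le CL^{-2}$ for $|x|\ge L$:
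\[
\cQ_0(Y)\le\cQ(Y)+2\int\phi_+\varrho_Y\le CL+\tfrac12\cQ_0(Y)+CL^{-2}\|Y\|_2^2 .
\]
As $\|Y\|_2^2\le CL^3$, this proves the lemma.
\end{proof}

At large scales the operator truncations become pointwise truncations of one function. This is the central step of the proof.

\begin{lemma}\label{lem:limit}
Let $L_n\to\infty$ and $a_n\ge0$. There are a subsequence, along which $\phi_{L_n}\to\phi_\infty$ as in Lemma \ref{lem:phi}, and a measurable function $U:\R^3\to[0,\infty]$ with the following properties. For every $v\in\cD$ and $k=v^2$, the function $u=(k-U)_+$ belongs to $H^1(\R^3)$, and
\begin{gather}
L_n^{-3}\big\langle(G_{L_n}[v]-a_n\Phi)_+,G_{L_n}[v]\big\rangle\to\int k\,(k-U)_+,\label{eq:conv}\\
\int\nabla u\cdot\nabla(k-u)\ge8\int\phi_\infty\,u\,(k-u).\label{eq:super}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: Compactness.} Write $G_n=G_{L_n}[v]$ and
\[
Y_n=(G_n-a_n\Phi)_+=J_{L_n}u_n[v]+Y_n^\perp .
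\]
By \eqref{eq:gap}, \eqref{eq:Y2} and Lemma \ref{lem:energy}, the sequence $u_n[v]$ is bounded in $H^1(\R^3)$, and $\|Y_n^\perp\|_2^2\le CL_n$. By \eqref{eq:lip} and \eqref{eq:G},
\begin{equation}\label{eq:lip2}
\limsup_n\|u_n[v]-u_n[\tilde v]\|_2\le\|v^2-\tilde v^2\|_2\qquad\text{for }v,\tilde v\in\cD .
\end{equation}
Choose a countable set $\cD_0\subset\cD$, containing $0$, whose squares are $L^2$-dense among the squares of elements of $\cD$. Along a diagonal subsequence, $u_n[v]$ converges weakly in $H^1$ to some $u[v]$ for all $v\in\cD_0$. By \eqref{eq:lip2}, the same then holds for all $v\in\cD$.

Put $u=u[v]$. Since $\langle Y_n,G_{L_n}[\tilde v]\rangle\ge0$, we have $\int u\tilde v^2\ge0$ for all $\tilde v\in\cD$, so $u\ge0$. Moreover,
\[
(J_{L_n}u_n)(L_nx,L_nx-r)=u_n\big(x-\tfrac r{2L_n}\big)\omega(r).
\]
The $H^1$ bound and Rellich's theorem therefore give
\begin{equation}\label{eq:strong}
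Y_n(L_nx,L_nx-r)\to u(x)\omega(r)\qquad\text{in }L^2_{\rm loc}(\R^3_x;L^2(\R^3_r)).
\end{equation}

\emph{Step 2: The function $U$.} Let $\tilde k,\tilde u,\tilde G_n,\tilde Y_n$ be the objects associated with a second function $\tilde v\in\cD$. We claim that
\begin{equation}\label{eq:order}
h:=(k-u)-(\tilde k-\tilde u)\ge0\qquad\text{a.e. on }\{u>0\}.
\end{equation}
Let $S_n=(G_n-Y_n)-(\tilde G_n-\tilde Y_n)$. By \eqref{eq:Y}, $\|S_n\|\le C$ and
\[
Y_nS_nY_n=Y_n\big(a_n\Phi-(\tilde G_n-\tilde Y_n)\big)Y_n\ge0 .
\]
For real $\zeta,f\in C_c^\infty(\R^3)$, consider the kernels
\[
M_n(x,y)=\zeta(x/L_n)Y_n(x,y),\qquad N_n(x,y)=f(x/L_n)\omega(x-y).
\]
Then $\tr(M_nS_nM_n^*)\ge0$, and $L_n^{-3/2}\|M_n-N_n\|_2\to\|\zeta u-f\|_2$ by \eqref{eq:strong}.

The kernel of $N_n^*N_n$ is $\int\omega(x-w)f(w/L_n)^2\omega(w-y)\,dw$. It differs from $f(z/L_n)^2(\omega*\omega)(r)$ by $O(L_n^{1/2})$ in $L^2(\R^6)$. Also $S_n=J_{L_n}h_n+O(L_n^{1/2})$ in $L^2(\R^6)$, where $h_n\rightharpoonup h$ in $L^2$. Hence
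\[
L_n^{-3}\tr(N_nS_nN_n^*)\to c\int f^2h,\qquad c=\int\omega\,(\omega*\omega)>0 .
\]
The two traces differ by at most $\|S_n\|\,\|M_n-N_n\|_2(\|M_n\|_2+\|N_n\|_2)$. Therefore
\[
c\int f^2h\ge-C\|\zeta u-f\|_2\big(\|\zeta u\|_2+\|f\|_2\big).
\]
Letting $f\to\zeta u$ in $L^2\cap L^4$, we obtain $\int\zeta^2u^2h\ge0$. Since $\zeta$ is arbitrary, \eqref{eq:order} follows.

Now define
\[
U:=\sup_{\tilde v\in\cD_0}\big(\tilde v^2-u[\tilde v]\big).
\]
Then $U\ge0$, since $u[0]=0$. For $v\in\cD_0$ we have $U\ge k-u$, with equality on $\{u>0\}$ by \eqref{eq:order}. Thus $u=(k-U)_+$. By \eqref{eq:lip2} this extends to all $v\in\cD$, and \eqref{eq:conv} follows.

\emph{Step 3: Proof of \eqref{eq:super}.} We divide the inequality $\cQ(Y_n)\le\cQ(Y_n,G_n)$ by $L_n$ and use \eqref{eq:Qsplit}. The terms containing $F$ vanish in the limit, since $F$ is trace class and $\|Y_n\|,\|G_n\|\le C$. By \eqref{eq:gap}, \eqref{eq:G} and Lemma \ref{lem:energy},
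\[
\liminf_n L_n^{-1}\cQ_0(Y_n)\ge\frac14\int|\nabla u|^2,\qquad
L_n^{-1}\cQ_0(Y_n,G_n)\to\frac14\int\nabla u\cdot\nabla k .
\]
The functions $x\mapsto\int Y_n(L_nx,y)G_n(L_nx,y)\,dy$ vanish outside the support of $v$, and they converge to $uk$ in $L^2$ by \eqref{eq:strong}. Hence
\[
L_n^{-1}\iint\phi(x)Y_n(x,y)G_n(x,y)\,dx\,dy\to\int\phi_\infty uk .
\]
It remains to show that
\begin{equation}\label{eq:fatou}
\limsup_nL_n^{-1}\int\phi\,\varrho_{Y_n}=\limsup_n\int\phi_{L_n}(x)\varrho_{Y_n}(L_nx)\,dx\le\int\phi_\infty u^2 .
\end{equation}
Let $\eps$ be so small that $v$ is supported in $\{\eps<|x|<1/\eps\}$. On this annulus $\phi_{L_n}$ is uniformly bounded above, and $\varrho_{Y_n}(L_n\cdot)\to u^2$ in $L^1$. By Fatou's lemma, the annulus contributes at most $\int\phi_\infty u^2$ to the upper limit. The region $|x|\le\eps$ contributes at most $C\eps$, by Lemma \ref{lem:core} with $R=\eps L_n$ and Lemma \ref{lem:energy}. The region $|x|\ge1/\eps$ contributes at most $C\eps^2$, by Lemma \ref{lem:phi} and \eqref{eq:Y2}. Letting $\eps\to0$ proves \eqref{eq:fatou}, and with it \eqref{eq:super}.
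\end{proof}

\subsection{Conclusion}

\emph{Step 1: Choice of scales.} Fix a radial $v_*\in\cD$ such that $k_*=v_*^2$ satisfies
\begin{equation}\label{eq:kstar}
\big\||x|^{-1}k_*\big\|_2=1,\qquad\|\nabla k_*\|_2\le\tfrac34 .
\end{equation}
Such a function exists: for $v=|x|^{-1/4}\zeta(\eps\log|x|)$ with $0\ne\zeta\in C_c^\infty(\R)$, the ratio of the second norm to the first tends to $1/2$ as $\eps\to0$.

Let $G=G_L[v_*]$. The function $a\mapsto\langle(G-a\Phi)_+,G\rangle$ is continuous by \eqref{eq:lip}, and it equals $\|G\|_2^2$ at $a=0$. It tends to $0$ as $a\to\infty$. Indeed, by \eqref{eq:Y2} every weak limit point $Y_\infty\ge0$ of $(G-a\Phi)_+$ satisfies $\langle Y_\infty,\Phi\rangle=0$, so $Y_\infty=0$ by Lemma \ref{lem:pos}(a).

Let $a(L)$ be the first point at which this function equals $\frac12\|G\|_2^2$. By \eqref{eq:lip},
\[
\tfrac12\|G\|_2^2=\big\langle G-(G-a(L)\Phi)_+,G\big\rangle\le a(L)\|\Phi\|_2\|G\|_2 .
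\]
Thus the square integrability of $\Phi$ gives $a(L)\ge cL^{3/2}$ for large $L$. We can therefore choose $L_n\ge n$ with $a(L_n)L_n^{-3/2}\le2\inf_{L\ge n}a(L)L^{-3/2}$. With $a_n:=a(L_n)$ we then have
\[
a(tL_n)\ge\tfrac12t^{3/2}a_n\qquad\text{for all }t\ge1 .
\]

Apply Lemma \ref{lem:limit} to these sequences. We use \eqref{eq:conv} for $v=v_*$ and for $v=(\frac12t^{3/2})^{-1/2}v_*(\cdot/t)$, noting that $G_{L_n}[v_*(\cdot/t)]=G_{tL_n}[v_*]$. The definition of $a(\cdot)$ gives
\begin{align}
\int k_*(k_*-U)_+&=\frac12\int k_*^2,\label{eq:norm}\\
\int k_*\big(k_*-\tfrac12t^{3/2}U(t\,\cdot)\big)_+&\ge\frac12\int k_*^2\qquad\text{for all }t\ge1 .\label{eq:peak}
\end{align}
We will show that $U$ decays too slowly for \eqref{eq:peak} to hold.

\emph{Step 2: A bound for $\log U$.} Taking $k$ constant on a given compact set shows that $\min\{U,M\}\in H^1_{\rm loc}(\R^3\setminus\{0\})$ for every $M$. So $\nabla U$ is defined almost everywhere on $\{U<\infty\}$, and it vanishes almost everywhere on $\{U=0\}$. Replacing $k$ by $k/a$ in \eqref{eq:super}, we get for $a>0$
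\[
\int_{\{aU<k\}}(\nabla k-a\nabla U)\cdot\nabla U\ge8\int_{\{aU<k\}}\phi_\infty U(k-aU).
\]
We integrate this over $a\in(\eps,1/\eps)$. The interval $I(x)=\{a\in(\eps,1/\eps):aU(x)<k(x)\}$ satisfies $\int_Ia\,da\ge|I|^2/2$. Completing the square, we find
\[
\int\big||I|\nabla U-\nabla k\big|^2\le\int|\nabla k|^2-16\int\phi_\infty\Big(\int_IU(k-aU)\,da\Big)dx .
\]
Let $\Omega=\{0<U<\infty\}$. Outside $\Omega$, both $|I|\nabla U$ and the inner integral vanish. On $\Omega$, as $\eps\to0$, the length $|I|$ tends to $k/U$ and the inner integral increases to $k^2/2$. By Fatou's lemma and dominated convergence,
\begin{equation}\label{eq:log}
\int\Big|k\,1_\Omega\frac{\nabla U}U-\nabla k\Big|^2\le\int|\nabla k|^2-8\int_\Omega\phi_\infty k^2 .
\end{equation}

Let $\cA=\{R^{-1}<|x|<R\}$ be any annulus containing the support of $k_*$. By \eqref{eq:log}, the truncations of $\log U$ at the levels $\pm M$ have gradients bounded in $L^2(\cA)$, uniformly in $M$. If their means over $\cA$ were unbounded, Poincar\'e's inequality would force $U=0$ a.e.\ on $\cA$ or $U=\infty$ a.e.\ on $\cA$. Both contradict \eqref{eq:norm}. Hence $\log U\in H^1_{\rm loc}(\R^3\setminus\{0\})$, and $\Omega$ has full measure.

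For radial $k$ the last integral in \eqref{eq:log} is now nonnegative, by Lemma \ref{lem:phi}. After a dilation, we conclude that $\ell_t:=\log U(t\,\cdot)$ satisfies
\begin{equation}\label{eq:log2}
\|k\nabla\ell_t-\nabla k\|_2\le\|\nabla k\|_2\qquad\text{for all $t>0$ and $k=v^2$ with $v\in\cD$ radial}.
\end{equation}

\emph{Step 3: The contradiction.} Consider the weighted mean $m(t)=\int|x|^{-2}k_*^2\,\ell_t$, which is locally absolutely continuous in $t$. Let $\partial$ denote the radial derivative. Integration by parts gives $\int|x|^{-1}k_*\partial k_*=-\frac12$. So by \eqref{eq:kstar} and \eqref{eq:log2},
\[
t\,m'(t)=\int\frac{k_*}{|x|}\big(k_*\partial\ell_t-\partial k_*\big)-\frac12\ge-\frac54 .
\]
Thus $m(t)+\frac32\log t\to\infty$ as $t\to\infty$. By \eqref{eq:log2} with $k=1$ on $\cA$ and Poincar\'e's inequality, $\ell_t-m(t)$ is bounded in $L^2(\cA)$, uniformly in $t$. Therefore $t^{3/2}U(t\,\cdot)\to\infty$ in measure on $\cA$, and the left side of \eqref{eq:peak} tends to zero. This contradiction proves that $\mu<-1/8$ for $N\le Z$.

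\emph{Step 4: Negative ions.} By \eqref{eq:derivative}, the convex function $E^{\rm M}(N)+N/8$ has a negative derivative at $N=Z$. So it is strictly decreasing on $[0,Z+\eps]$ for some $\eps>0$. It is proved in \cite{FLSS} that, for every $N$, the functional $\cE^{\rm M}(\gamma)+\frac18\tr\gamma$ attains its infimum over density matrices with $\tr\gamma\le N$. For $N\le Z+\eps$, strict monotonicity forces a minimizer of this problem to have trace $N$. It is then a minimizer for \eqref{eq:min}. \qed

\section{Proof of Theorem \ref{th:main}: Eigenvalue asymptotics}\label{sec:main}

\subsection{A counting estimate}

For a compact self-adjoint operator $B$ and $s>0$, let $n(s;B)$ be the number of eigenvalues larger than $s$. Recall Weyl's inequality
\begin{equation}\label{eq:weyl}
n(s+s';B+B')\le n(s;B)+n(s';B').
\end{equation}
Leading-order asymptotics for operators such as $T^{-1}\sigma T^{-1}$ go back to Birman and Solomyak \cite{BS}. To obtain a remainder we use coherent states (compare \cite[Section V]{Li}) and Chebyshev's inequality. Write $p=-i\nabla$.

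\begin{lemma}\label{lem:count}
Let $\beta\in H^1(\R^3:\C^{q\times q})$ be Hermitian with eigenvalues $\beta_i(x)$, let $m\in H^1\cap L^\infty(\R^3)$ be real, and let $B$ be a self-adjoint Hilbert--Schmidt operator on $L^2(\R^3:\C^q)$. Put
\begin{align*}
\cV(s)&:=(2\pi)^{-3}\sum_{i=1}^q\big|\{(x,\xi):\beta_i(x)m(\xi)>s\}\big|,\\
\mathcal W&:=\|B-\beta\,m(p)\|_2^2+\|\beta\|_2\|\nabla\beta\|_2\|m\|_2\|\nabla m\|_2 .
\end{align*}
Then, for all $s,\delta>0$,
\[
n(s+\delta;B)\le\cV(s)+C\delta^{-2}\mathcal W,\qquad\cV(s+\delta)\le n(s;B)+C\delta^{-2}\mathcal W .
\]
\end{lemma}

\begin{proof}
Let $g$ be a normalized Gaussian of width $l$, let $\nu_i(x)$ be a measurable orthonormal eigenbasis of $\beta(x)$, and put $g_{x,\xi,i}(y)=e^{\sqrt{-1}\,\xi\cdot y}g(y-x)\nu_i(x)$. These unit vectors resolve the identity with respect to $(2\pi)^{-3}\sum_i\iint dx\,d\xi$. Let $(f_j)$ be an orthonormal eigenbasis of $B$, with eigenvalues $b_j$. Consider the measure
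\[
d\mathbb P(j;x,\xi,i)=(2\pi)^{-3}|\langle f_j,g_{x,\xi,i}\rangle|^2dx\,d\xi .
\]
Its marginals are the counting measure and the phase space measure. Hence
\[
\mathbb P(b_j>s)=n(s;B),\qquad\mathbb P\big(\beta_i(x)m(\xi)>s\big)=\cV(s).
\]
Moreover,
\[
\int|b_j-\beta_i(x)m(\xi)|^2d\mathbb P=(2\pi)^{-3}\sum_i\iint\big\|\big(B-\beta(x)m(\xi)\big)g_{x,\xi,i}\big\|_2^2\,dx\,d\xi .
\]
Here $\beta(x)m(\xi)$ is a constant matrix. We split
\[
B-\beta(x)m(\xi)=\big(B-\beta m(p)\big)+\beta\big(m(p)-m(\xi)\big)+\big(\beta-\beta(x)\big)m(\xi).
\]
The first term contributes $\|B-\beta m(p)\|_2^2$. For the second we integrate over $x$ first and get
\[
(2\pi)^{-3}\|\beta\|_2^2\iint|m(\xi+\eta)-m(\xi)|^2|\hat g(\eta)|^2d\xi\,d\eta\le Cl^{-2}\|\beta\|_2^2\|\nabla m\|_2^2 .
\]
In the same way, the third contributes at most $Cl^2\|\nabla\beta\|_2^2\|m\|_2^2$. After optimizing in $l$, the total is at most $C\mathcal W$. Chebyshev's inequality now gives both claims.
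\end{proof}

\subsection{Conclusion}

Let $\gamma_*$ again be an arbitrary minimizer, with $\Phi=\gamma_*^{1/2}$ acting on $L^2(\R^3:\C^q)$. If $N\le Z$ we apply Theorems \ref{th:mu} and \ref{th:decay}(a), and if $N>Z$ we apply Theorem \ref{th:decay}(b). In either case all moments of $\rho_{\gamma_*}$ are finite, so $\langle x\rangle^n\Phi$ is bounded for every $n$. By \eqref{eq:GN} and H\"older's inequality, all moments of $|\sigma|^2$ are finite as well. Hence
\begin{equation}\label{eq:moments}
\int|\sigma|^\eps<\infty\qquad\text{for all }\eps\in(0,2].
\end{equation}
In particular $C_*<\infty$, and $C_*>0$ by \eqref{eq:sigma}.

Let $\chi:\R^3\to[0,1]$ be smooth, with $\chi=0$ for $|\xi|\le1$ and $\chi=1$ for $|\xi|\ge2$. For $\Lambda\ge1$ put
\[
P=\chi(p/\Lambda),\quad B=P\Phi P,\quad\beta=4\pi\sigma,\quad d(\xi)=\chi(\xi/\Lambda)\langle\xi\rangle^{-2},\quad m=d^2 .
\]
Below, $\eps>0$ is small and $s,\delta\in(0,1)$.

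\medskip
\emph{Step 1: Low frequencies.} The $j$-th eigenvalue of the oscillator $\mathfrak h=\Lambda^{-2}p^2+|x|^2$ is at least $cj^{1/3}/\Lambda$. In Fourier variables one sees that $\mathfrak h^n(1-P)\langle x\rangle^{-2n}$ is bounded uniformly in $\Lambda\ge1$, for each $n\in\mathbb N$. So the $j$-th singular value of $(1-P)\Phi$ is at most $C_n(\Lambda j^{-1/3})^n$. Since $\Phi-B=(1-P)\Phi+P\Phi(1-P)$, this gives
\begin{equation}\label{eq:low}
n\big(\delta;\pm(\Phi-B)\big)\le C_\eps\Lambda^3\delta^{-\eps}.
\end{equation}

\emph{Step 2: High frequencies.} By Theorem \ref{th:reg},
\[
B-\beta m(p)=[d(p),\beta]\,d(p)+P\cR P,\qquad\|P\cR P\|_2\le C\Lambda^{-3}.
\]
Writing the kernel of the first term in Fourier variables, we find
\[
\big\|[d(p),\beta]\,d(p)\big\|_2\le C\|\nabla d\|_\infty\|\nabla\beta\|_2\|d\|_2\le C\Lambda^{-7/2}.
\]
Also $\|m\|_2\le C\Lambda^{-5/2}$ and $\|\nabla m\|_2\le C\Lambda^{-7/2}$. Thus $\mathcal W\le C\Lambda^{-6}$ in Lemma \ref{lem:count}. Together with \eqref{eq:weyl} and \eqref{eq:low}, the lemma gives for $2\delta<s$
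\begin{equation}\label{eq:sandwich}
\cV(s+2\delta)-\mathrm{Err}\le n(s;\Phi)\le\cV(s-2\delta)+\mathrm{Err},\qquad
\mathrm{Err}:=C_\eps\big(\Lambda^3\delta^{-\eps}+\Lambda^{-6}\delta^{-2}\big).
\end{equation}

\emph{Step 3: The phase space volume.} If $m$ is replaced by $|\xi|^{-4}$, then $\cV(s)$ becomes
\[
\frac{s^{-3/4}}{6\pi^2}\int\tr_{\C^q}\big[(4\pi\sigma)^{3/4}\big]=C_*s^{-3/4}.
\]
We have $m\le|\xi|^{-4}$ everywhere, and $m\ge(1+\Lambda^{-2})^{-2}|\xi|^{-4}$ for $|\xi|\ge2\Lambda$. By \eqref{eq:moments}, the part of $\{\beta_i(x)|\xi|^{-4}>s\}$ with $|\xi|<2\Lambda$ has measure at most
\[
C\int\min\big\{\Lambda^3,(\beta_i/s)^{3/4}\big\}\le C\Lambda^3\int(\beta_i/s)^\eps\le C_\eps\Lambda^3s^{-\eps}.
\]
Therefore
\[
\cV(s)=C_*s^{-3/4}\big(1+O(\Lambda^{-2})\big)+O(\Lambda^3s^{-\eps}).
\]
We insert this into \eqref{eq:sandwich} and choose $\Lambda^3=s^{-7/10}$ and $\delta=s^{21/20}$. As $s\to0$ we obtain
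\[
s^{3/4}\,n(s;\Phi)=C_*+O(s^{1/20-2\eps}).
\]
The eigenvalues $s_k=\lambda_k^{1/2}$ of $\Phi$ satisfy $n(s_k;\Phi)<k\le\lim_{s\uparrow s_k}n(s;\Phi)$. Hence
\[
k\lambda_k^{3/8}=C_*+O\big(s_k^{1/20-2\eps}\big).
\]
In particular $s_k=O(k^{-4/3})$. Since $\frac43\cdot\frac1{20}=\frac1{15}$ and $\eps$ is arbitrary, \eqref{eq:main} follows. \qed

\end{document}
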